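\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expls}[thm]{Examples}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
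\DeclareMathOperator{\id}{id}

\begin{document}

\title[Section conjecture for Kummer moduli spaces]{The section conjecture for Kummer moduli spaces of dimension divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen--Vial and Fu--Vial conjecture that the Chow motive of a hyperk\"ahler variety splits as an algebra, like that of an abelian variety. We prove their conjectures for the Albanese fibres of moduli spaces of stable sheaves of positive rank on abelian surfaces, when the dimension is divisible by four and a coprimality condition holds. The condition is satisfied by all moduli spaces that meet the usual numerical criterion for being fine. The result covers the whole motive, including the part that the universal sheaf does not generate.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{OS}, O'Sullivan finds inside the Chow ring of an abelian variety a canonical copy of its ring of cycles modulo numerical equivalence.

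\begin{thm}[O'Sullivan]\label{thm:OS}
On an abelian variety, the \emph{symmetrically distinguished} cycles form a subalgebra of the rational Chow ring, which maps isomorphically onto the ring of cycles modulo numerical equivalence. These subalgebras contain the symmetric divisors, and they are preserved by pull-back and push-forward along homomorphisms.
\end{thm}

Starting from the case of K3 surfaces \cite{BV}, Beauville \cite{Be} predicted that the Chow ring of a hyperk\"ahler variety splits in a similar way. The following notion makes the analogy precise.

\begin{defi}[\cite{FV}]
A \emph{marking} of a smooth projective variety $X$ is an isomorphism of its Chow motive $\h(X)$ with a summand of a sum of Tate twists of motives of abelian varieties, cut out by a symmetrically distinguished projector. A cycle on $X^m$ is \emph{distinguished} if the marking turns it into a symmetrically distinguished one. We say that $X$ \emph{satisfies $(\star)$} if, for some marking, the small diagonal in $X^3$ and the Chern classes of $X$ are distinguished.
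\end{defi}

\begin{expls}
Two families of hyperk\"ahler varieties of dimension $2n$ are attached to an abelian surface $A$.
\begin{itemize}
\item The \emph{generalized Kummer variety} $K_n(A)$ is the fibre over the origin of the summation map $A^{[n+1]}\to A$.
\item Let $v=(r,c,a)\in\Z\oplus\NS(A)\oplus\Z$ be primitive, with $r>0$ and $v^2:=c^2-2ra=2n+2\geq 6$, and let $H$ be a $v$-general polarization. Let $M_H(v)$ be the moduli space of stable sheaves with Chern character $v$. A fibre $K_H(v)$ of its Albanese map is called a \emph{Kummer moduli space}. It is a deformation of $K_n(A)$ \cite{Y1}, but in general it is not birational to a generalized Kummer variety.
\end{itemize}
\end{expls}

The first motivic form of Beauville's prediction is due to Shen and Vial.

\begin{conj}[\cite{SV}]\label{conj:SV}
A projective hyperk\"ahler manifold has a multiplicative Chow--K\"unneth decomposition, for which its Chern classes have grade zero.
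\end{conj}

Fu and Vial strengthen it as follows.

\begin{conj}[\cite{FV}]\label{conj:FV}
A projective hyperk\"ahler manifold $X$ satisfies $(\star)$. In particular, the projection of $\CH(X)$ onto the ring of cycles modulo numerical equivalence has a multiplicative section whose image contains the Chern classes.
\end{conj}

They show that $(\star)$ gives such a section on every power of $X$, and that it implies Conjecture \ref{conj:SV}. It also implies the conjecture of Beauville and Voisin \cite{Vo} on polynomials in divisors and Chern classes.

For $K_n(A)$, the Beauville--Voisin conjecture was proved by Fu \cite{Fu}, Conjecture \ref{conj:SV} by Fu, Tian and Vial \cite{FTV}, and Conjecture \ref{conj:FV} in \cite{FV}. These results pass to birational models by a theorem of Rie\ss\ \cite{R1}. For other Kummer moduli spaces less is known. Rie\ss\ \cite{R2} controls the subring generated by divisors when there is an isotropic divisor class. B\"ulles \cite{Bu} shows that the motive of $M_H(v)$ is generated by that of $A$, which accounts for only a part of the motive of $K_H(v)$. Zero-cycles are studied in \cite{MPP}. The recent work \cite{FF,WW} on the Hodge conjecture for varieties of generalized Kummer type concerns homological equivalence.

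Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be any abelian surface and $K_H(v)$ a Kummer moduli space of dimension $2n$, with $v=(r,c,a)$. Assume that $n$ is even and that no prime factor of $n+1$ divides all the integers $r$, $a$ and $c\cdot D$, for $D\in\NS(A)$. Then $K_H(v)$ satisfies $(\star)$. Hence Conjectures \ref{conj:SV} and \ref{conj:FV} hold for it.
\end{thm}

The coprimality condition holds when these integers have no common factor, which is the usual criterion for $M_H(v)$ to be fine. It holds for \emph{every} primitive $v$ of the stated dimension if $A$ is principally polarized of Picard number one. For instance, $v=(2,H,-7)$ on such a surface gives a variety of dimension $28$. The primitive isotropic vectors are $\pm(x^2,xyH,y^2)$, and twice their pairing with $v$ is $\pm(15x^2-(x-2y)^2)$. This is never $0$ or $\pm2$. So $K_H(v)$ has no isotropic divisor class, and $M_H(v)$ is not birational to the product of a Hilbert scheme and an abelian surface \cite[Proposition 3.39]{Y3}. We do not prove the conjectures for odd $n$ (see Remark \ref{rmk:odd}), or when the coprimality condition fails.

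The difficulty is that $\h(K_H(v))$ has a large summand which is invisible to the Chern classes of the universal sheaf. The proof rests on two ingredients. Yoshioka's results, recalled in Section \ref{sect:moduli}, lead to a Hecke correspondence which embeds the whole motive into that of a much larger generalized Kummer variety. A rigidity statement, deduced from O'Sullivan's theorem in Section \ref{sect:rigid}, then shows that this correspondence is distinguished because it commutes with a motivic lift of the symplectic form. Section \ref{sect:integral} shows by an example that rational coefficients are necessary.

\medskip
\noindent\textbf{Convention:} The ground field is $\C$. Except in Section \ref{sect:integral}, Chow groups and motives have rational coefficients. Motives are contravariant, with $\CH^j(X)=\Hom(\one,\h(X)(j))$. We put $N=n+1$ and write $\hat A$ for the dual of $A$. We often use that translation by a torsion point acts as the identity on the motive of an abelian variety.

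\section{Results of Yoshioka and Markman}\label{sect:moduli}

Let $v$ be primitive of positive rank with $v^2=2N\geq6$. Write $M=M_H(v)$ and $K=K_H(v)$. The group $A\times\hat A$ acts on $M$ by translation and tensor product.

\begin{thm}[Yoshioka \cite{Y1}, {\cite[Theorem 1.1]{Y2}}]\label{thm:Y}\

$(i)$ The variety $M$ is smooth, projective and deformation equivalent to $A^{[N]}\times\hat A$. Its Albanese fibres are those of the map $E\mapsto(\alb c_2(E),\det E)$. They are permuted transitively by $A\times\hat A$ with a finite stabilizer $\Gamma$, and they are deformation equivalent to $K_n(A)$.

$(ii)$ If $\cE$ is a universal family, then $u\mapsto[\pr_{K*}(\ch(\cE)\,u^\vee)]_{2}$ is an isomorphism of Hodge structures from $v^\perp\subset H^{\rm ev}(A)$ to $H^2(K)$.

$(iii)$ Let $\Phi\colon D^b(A)\to D^b(A')$ be an equivalence such that $v'=\pm\Phi(v)$ has positive rank, and let $H'$ be $v'$-general. Then there is an equivalence $\Psi$, covariant or contravariant, such that $E\mapsto\Psi(E)$ is a birational map from $M_H(v)$ to $M_{H'}(v')$.
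\end{thm}

In $(iii)$ the Albanese fibres are birational too. By $(i)$ we have $M=(K\times A\times\hat A)/\Gamma$, so
\begin{equation}\label{eq:HM}
H^*(M)\simeq H^*(K)^\Gamma\otimes H^*(A\times\hat A),
\end{equation}
and $H^*(K)^\Gamma$ is the image of the restriction map from $H^*(M)$.

\begin{thm}[Markman \cite{Ma}]\label{thm:Markman}
If $\cE$ is a universal family, the K\"unneth components of $\ch(\cE)$ generate the algebra $H^*(M,\Q)$.
\end{thm}

Let $H^*(K)^{\rm var}$ be the $\Gamma$-stable complement of $H^*(K)^\Gamma$. The next lemma is the only place where the parity of $n$ is used.

\begin{lemma}\label{lem:var}
If $N$ is odd, every Hodge type $(p,q)$ of $H^*(K)^{\rm var}$ satisfies $p,q\geq 2N/3$.
\end{lemma}
\begin{proof}
By (\ref{eq:HM}), the Hodge numbers of $H^*(K)^{\rm var}$ are determined by those of $K$ and $M$. So we may assume that $K=K_n(A)$ and $\Gamma=A[N]$. By \cite{GS}, the cohomology is then a sum over the partitions $\lambda=(\lambda_1,\dots,\lambda_l)$ of $N$. The term indexed by $\lambda$ is a summand of $H^*(B_\lambda)(l-N)$, where $B_\lambda=\{x\in A^l\mid\sum\lambda_ix_i=0\}$, and $\Gamma$ acts on $B_\lambda$ by translations. This action is trivial on cohomology if $B_\lambda$ is connected, that is, if $\gcd(\lambda)=1$. Otherwise $\gcd(\lambda)\geq3$, so $N-l\geq2N/3$.
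\end{proof}

For the rest of this section, assume that $\End(A)=\Z$. Let $H$ be a symmetric ample generator of $\NS(A)$, with $H^2=2d$. We say that $v$ is \emph{in normal form} if
\begin{equation}\label{eq:normal}
v=(Nk_0,\;Nm_0H,\;a),\qquad dNm_0^2-k_0a=1,\qquad k_0\geq N,\quad a\geq1 .
\end{equation}

\begin{lemma}\label{lem:normal}
If $v=(r,mH,a)$ and $\gcd(r,a,N)=1$, then $K_H(v)$ is birational to a Kummer moduli space on a surface isogenous to $A$, with Mukai vector in normal form.
\end{lemma}
\begin{proof}
Let $y$ be the product of the primes dividing both $N$ and $r$, and $x$ the product of the other primes dividing $N$. Write $d=d_1d_2$, where $d_2$ collects the prime powers whose prime divides $y$. Then $u=(d_1x^2,xyH,d_2y^2)$ is isotropic and $\gcd(d_1x^2,d_2y^2)=1$. So $M_H(u)$ is a fine moduli space, and it is an abelian surface isogenous to $A$. Its Fourier--Mukai transform sends $v$ to a vector whose rank is, up to sign,
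\[\langle u,v\rangle=2dxym-d_1x^2a-d_2y^2r .\]
This is prime to $N$. By Theorem \ref{thm:Y}$(iii)$ we may therefore assume that $\gcd(r,N)=1$.

After tensoring with a power of $H$, we have $m=Nm_0$ with $m_0$ as large as we wish. The equation $N=dm^2-ra$ gives $a=Nk_0$ with $dNm_0^2-k_0r=1$, and $k_0\geq N$ for large $m_0$. The transform by the Poincar\'e bundle sends $v$ to $(Nk_0,-Nm_0\hat H,r)$, which is in normal form.
\end{proof}

\begin{lemma}\label{lem:g}
Let $v$ be in normal form.

$(i)$ Every $E\in M$ is locally free and slope stable, and there is a universal family.

$(ii)$ For $z\in A$ put $E^z=t_{k_0z}^*E\otimes\phi_H(-m_0z)$, where $\phi_H(z)=t_z^*H\otimes H^{-1}$. Then $\det E^z=\det E$ and $\alb c_2(E^z)=\alb c_2(E)-z$.
\end{lemma}
\begin{proof}
$(i)$ By (\ref{eq:normal}), $k_0$ is prime to $dm_0$. So a slope stable sheaf of the same slope as $E$ has Chern character $(jk_0,jm_0H,b)$. Bogomolov's inequality says that the integer $\delta=jdm_0^2-k_0b$ is nonnegative. This integer is additive, and it equals $1$ for $E$. If $E$ were not slope stable, one of its Jordan--H\"older factors would have $\delta=0$ and $0<j<N$. This forces $k_0\mid j$, which is impossible. If $E$ were not locally free, its double dual would have $\delta\leq1-k_0<0$. Finally $\gcd(Nk_0,a)=1$, so $M$ is fine.

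$(ii)$ The determinant changes by $\phi_H\big((Nm_0k_0-Nk_0m_0)z\big)=0$. Expanding $t_z^*(H^2)$ gives $\alb(H\cdot\phi_H(z))=-dz$. Hence $\alb\ch_2$ changes by $-ak_0z+dNm_0^2z=z$. This computation holds modulo torsion, which is enough because the change in $\alb c_2$ is a homomorphism in $z$.
\end{proof}

When $\End(A)=\Z$ and $v=(r,mH,a)$, we always take for $K_H(v)$ the fibre defined by $\det E=H^{\otimes m}$ and $\alb c_2(E)=0$.

\section{O'Sullivan's theorem and rigidity}\label{sect:rigid}

In this section $\End(A)=\Z$. The Mumford--Tate group of $A$ is then $\mathrm{GSp}_4$, and the Hodge classes on the powers of $A$ are polynomials in divisors. Let $\cL$ be the pseudo-abelian category generated by the motives $\h(A^m)(j)$, with morphisms given by polynomials in symmetric divisors. By Theorem \ref{thm:OS}, these are the symmetrically distinguished correspondences, and cohomology identifies $\cL$ with the semisimple category of representations of $\mathrm{GSp}_4$. It depends only on the isogeny class of $A$.

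From now on, a \emph{marked motive} is a Chow motive with an isomorphism to an object of $\cL$. A morphism of marked motives is \emph{distinguished} if it comes from $\cL$.

The first lemma is a case of the generalized Hodge conjecture modulo rational equivalence; compare Vial \cite{Vi}.

\begin{lemma}\label{lem:eff}
Let $W$ be a marked motive.

$(i)$ If all its Hodge types satisfy $p,q\geq0$, every morphism of Chow motives $\one\to W$ is distinguished.

$(ii)$ If they all satisfy $p,q\geq1$, every morphism of Chow motives $W\to\one$ is zero.
\end{lemma}
\begin{proof}
An irreducible representation of $\mathrm{GSp}_4$ is of the form $V_\lambda(j)$, where $V_\lambda\subset H^1(A)^{\otimes|\lambda|}$ contains a vector of type $(|\lambda|,0)$. It satisfies $p,q\geq0$ only if $j\leq0$. The corresponding motive is then a summand of $\h^1(A)^{\otimes w}$ with $w=|\lambda|-2j$. Now $\Hom(\one,\h^1(A)^{\otimes w})$ is contained in $\CH^0(A^w)$, so it vanishes for $w>0$. This gives $(i)$. For $(ii)$, use that $\Hom(\h(X)(-1),\one)=\CH^{\dim X+1}(X)=0$ for any smooth projective $X$.
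\end{proof}

Let $\ft\subset\h^2(A)$ be the primitive part, and let $\sigma$ generate $H^{2,0}(A)\subset H(\ft)_\C$. If $X$ is smooth and projective, a cycle in $\CH^2(X\times A)$ induces a morphism $\ft\to\h(X)$. For a perfect complex $\cF$ on $X\times A$, let $\mu_\cF$ be the morphism induced by $\ch_2(\cF)$.

\begin{lemma}\label{lem:generic}
Two cycles in $\CH^2(X\times A)$ which agree on $U\times A$, for a dense open set $U\subset X$, induce the same morphism $\ft\to\h(X)$.
\end{lemma}
\begin{proof}
Their difference is the push-forward of a divisor on $D\times A$, where $D$ is smooth and projective and maps to $X\setminus U$. Such a divisor is the sum of a divisor from $D$, a pull-back of the Poincar\'e class, an element of $\Pic^0(A)$ and a multiple of $H$. As correspondences, these four terms vanish on the Chow--K\"unneth components of $\h(A)$ other than $\h^4$, $\h^3$, $\h^3$ and $\h^2$ respectively. The last one also vanishes on $\ft$.
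\end{proof}

In particular, $\mu_\cF$ is unchanged when $\cF$ is twisted by a line bundle from $X$. For a Kummer moduli space $K$ with universal family $\cE$ we write $\mu_K=\mu_\cE$. By Theorem \ref{thm:Y}$(ii)$, $\mu_K(\sigma)$ is a symplectic form.

\begin{defi}
A \emph{symplectic module} is a marked motive $W$ with a distinguished morphism $e\colon\ft\otimes W\to W$ such that
\[e_\sigma^{\,p}\colon H^{-p,q}(W)\to H^{p,q}(W)\]
is bijective for all $p\geq0$ and all $q$.
\end{defi}

Here is the basic example. Let $X$ have dimension $2n$, and let $\mu\colon\ft\to\h(X)$ be such that $\mu(\sigma)$ is a symplectic form. Let $e$ be multiplication by $\mu$. If $\h(X)$ is marked and $e$ is distinguished, then $\h(X)(n)$ is a symplectic module, because $\mu(\sigma)^p$ identifies $\Omega_X^{n-p}$ with $\Omega_X^{n+p}$. The dual of a symplectic module, with the transpose of $e$, is again one.

\begin{prop}\label{prop:rigid}
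Let $W$ and $W'$ be symplectic modules. Every morphism of Chow motives $W\to W'$ which commutes with $e$ is distinguished.
\end{prop}
\begin{proof}
Put $U=W^\vee\otimes W'$. The commutator with $e$ is a distinguished morphism $\partial\colon U\to\ft^\vee\otimes U$, and we are given $\varphi\colon\one\to U$ with $\partial\varphi=0$. Since $\cL$ is semisimple, we have $U=U_0\oplus U_1$ in $\cL$, where $\partial$ vanishes on $U_0$ and is split injective on $U_1$. So $\varphi$ factors through $U_0$.

On the complex cohomology of $W$ and of $W'$, the operator $e_\sigma$ and the grading by $p$ extend to an action of $\mathfrak{sl}_2$. The space $H(U_0)_\C$ is killed by the commutator with $e_\sigma$, so it consists of highest weight vectors. Its Hodge types therefore satisfy $p\geq0$, and also $q\geq0$ by complex conjugation. Apply Lemma \ref{lem:eff}$(i)$.
\end{proof}

We need two more known results.

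\begin{thm}\label{thm:known}\

$(i)$ \textup{(\cite{FTV,FV})} The variety $K_n(A)$ satisfies $(\star)$ for the marking given by the correspondences of de Cataldo and Migliorini \cite{dCM} with the varieties $B_\lambda$. One of these correspondences is the pull-back by the Hilbert--Chow morphism.

$(ii)$ \textup{(Huybrechts \cite[Theorem 2.5]{Hu}, Rie\ss\ \cite{R1})} Let $f$ be a birational map between projective hyperk\"ahler manifolds. There is an isomorphism of their motives which respects products and Chern classes, and which is given by the graph of $f$ over dense open subsets of the two varieties. In particular $(\star)$ is a birational invariant.
\end{thm}

The isomorphism in $(ii)$ is the limit of graphs of isomorphisms in a pair of deformations, chosen so that the birational map between the total spaces extends $f$.

\begin{lemma}\label{lem:Y}
Let $Y=K_H(k,mH,-1)$ have dimension $2n'\geq4$. Then $\h(Y)$ has a marking in $\cL$ for which the product and $\mu_Y$ are distinguished.
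\end{lemma}
\begin{proof}
The Poincar\'e transform sends $(k,mH,-1)$ to a vector of rank $-1$. By Theorem \ref{thm:Y}$(iii)$, some equivalence $\Psi$, possibly contravariant, turns a general sheaf of $M_H(k,mH,-1)$ into a stable sheaf of rank one on $\hat A$. The open set where this happens is invariant under $A\times\hat A$, so it meets $Y$.

Up to shift, the kernel of $\Psi$ is a semihomogeneous bundle on a translate of an abelian subvariety \cite{Or}. After composing $\Psi$ with translations and with twists by $\Pic^0$, we may assume that the Chern character of the kernel is symmetrically distinguished. It then preserves the odd part of the motive, and it induces an isomorphism in $\cL$ between $\ft$ and its analogue $\hat\ft$ for $\hat A$. The Chern character of a sheaf in $Y$ has no odd part. So $\Psi$ sends $Y$ birationally to an Albanese fibre over a torsion point. A torsion element of $\hat A\times A$ identifies this fibre with $K_{n'}(\hat A)$ without changing Chern characters.

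Mark $\h(Y)$ by applying Theorem \ref{thm:known} to the resulting birational map. The product is distinguished. By Lemma \ref{lem:generic}, $\mu_Y$ corresponds, through an isomorphism $\ft\simeq\hat\ft$ in $\cL$, to the morphism $\hat\ft\to\h(K_{n'}(\hat A))$ induced by the universal subscheme. By the same lemma, the latter is the Hilbert--Chow pull-back of $\sum_i\pr_i^*$. It is therefore distinguished.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We first reduce to the case where $\End(A)=\Z$ and $v$ is in normal form.

Tensoring with a divisor $D$ replaces $a$ by $a+c\cdot D+rD^2/2$. By the hypothesis and the Chinese remainder theorem, we can arrange that $\gcd(r,a,N)=1$. A further twist by a large multiple of $NH'$, where $H'$ lies in an open chamber, preserves this condition and makes $c$ ample and $v$-general. By Theorems \ref{thm:Y}$(iii)$ and \ref{thm:known}$(ii)$, we may thus assume that $c=mH$.

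Now deform $(A,H)$ to a very general polarized surface. The Kummer moduli spaces form a smooth projective family near our point, as in \cite{Y1}. Specialization of cycles is compatible with products, Chern classes and composition of correspondences \cite[\S20.3]{Ful}. It sends polynomials in symmetric divisors on the powers of the geometric generic surface to such polynomials on the powers of $A$. So it suffices to prove $(\star)$, with a marking in $\cL$, when $\End(A)=\Z$. By Lemma \ref{lem:normal} we may then assume that $v$ is as in (\ref{eq:normal}).

Put $K=K_H(v)$, with universal bundle $\cE$ on $K\times A$, and
\[k=Nk_0,\qquad m=Nm_0,\qquad \ell=a+1,\qquad Y=K_H(k,mH,-1),\qquad B=K\times A^\ell .\]
Then $\dim Y=2n'$ with $n'=n+\ell k$. We mark $\h(Y)$ as in Lemma \ref{lem:Y}, so that $\h(Y)(n')$ is a symplectic module. Fix distinct torsion points $y_1,\dots,y_\ell\in A$, and define
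\[j\colon K\times A\to B,\qquad (E,x)\mapsto(E,x+y_1,\dots,x+y_\ell).\]
Let $\psi$ be the self-map of $K\times A$ given by multiplication by $1+\ell k_0$ on $A$. The geometric input is the following proposition, proved in Section \ref{sect:hecke}.

\begin{prop}\label{prop:hecke}
There is an $\fS_\ell$-invariant morphism $\nu\colon\ft\to\h^2(A^\ell)$ in $\cL$ with $\nu(\sigma)$ symplectic, and there are morphisms
\[Z_*\colon\h(B)(n+\ell)\to\h(Y)(n'),\qquad Z^*\colon\h(Y)(n')\to\h(B)(n+\ell)\]
with the following properties.

$(i)$ They intertwine multiplication by $\mu_K+\nu$ and multiplication by $\mu_Y$.

$(ii)$ $Z^*Z_*=\pm k^\ell\sum_{\rho\in\fS_\ell}\rho^*$.

$(iii)$ There are rational divisors $D$ on $Y$ and $\lambda$ on $K\times A$ such that, for every $s\geq0$, the morphism
\[\tfrac1{s!}\,j^*\circ Z^*\circ D^s\circ Z_*\circ\pr_K^*\colon\ \h(K)\to\h(K\times A)(s)\]
is multiplication by the codimension $s$ part of $\pm\,\ell!\,\big(\exp(\lambda)\,\psi^*\ch(\cE)\big)^\ell$.
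\end{prop}

\subsection*{Step 1: a marking of $K$}
We claim that there is a distinguished $\fS_\ell$-invariant class $\omega\in\CH^\ell(A^\ell)$ which is killed by multiplication by $\nu$ and has $\deg\omega^2\neq0$.

It is enough to check this in cohomology. Write $H^1=H^1(A,\Q)$. Then
\[H^2(A^\ell)=(\wedge^2H^1\otimes\Sym^2\Q^\ell)\oplus(\Sym^2H^1\otimes\wedge^2\Q^\ell),\]
and $H(\ft)$ occurs only in the first term. So $\nu(t)=t\otimes Q$ for a nondegenerate $\fS_\ell$-invariant tensor $Q\in\Sym^2\Q^\ell$. The group $\mathrm{GL}_\ell(\C)$ acts on the algebra $H^*(A^\ell,\C)$, commuting with $\mathrm{Sp}_4$. Some element of it commutes with $\fS_\ell$ and carries $Q$ to the standard tensor, for which $\nu=\sum_i\pr_i^*$. In the standard case the class $H\times\dots\times H$ has the required properties. Thus the classes of degree $2\ell$ which are invariant under $\mathrm{Sp}_4\times\fS_\ell$ and killed by $\nu$ form a rational subspace on which the intersection form is nonzero. This proves the claim.

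Define $\iota\colon\h(K)(n)\to\h(Y)(n')$ by $\iota(x)=Z_*(x\otimes\omega)$. Define $\iota'$ in the other direction by $\iota'(y)=\pr_{K*}(\omega\cdot Z^*y)$. By $(i)$, both intertwine multiplication by $\mu_K$ and by $\mu_Y$. By $(ii)$, we can rescale $\iota'$ so that $\iota'\iota=\id$. The projector $\iota\iota'$ commutes with $e$, so it is distinguished by Proposition \ref{prop:rigid}. We mark $\h(K)(n)$ by identifying it with the image of this projector.

Multiplication by $\mu_K$ is now distinguished, since it is obtained from multiplication by $\mu_Y$ by composing with $\iota$ and $\iota'$. So $\h(K)(n)$ and $\h(B)(n+\ell)$ are symplectic modules. Proposition \ref{prop:rigid} then shows that the following are distinguished:
\begin{itemize}
\item the morphisms $Z_*$ and $Z^*$;
\item the Poincar\'e duality $\h(K)(n)\simeq(\h(K)(n))^\vee$;
\item the action of $\Gamma$ on $\h(K)$.
\end{itemize}
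For the last point, note that $\Gamma$ acts by torsion translations and torsion twists. It therefore preserves $\ch(\cE)$ up to a twist by a line bundle from $K$, and so it preserves $\mu_K$. In particular, the decomposition $\h(K)=\h^\Gamma\oplus\h^{\rm var}$ is distinguished.

\subsection*{Step 2: the universal bundle}
Let $R$ be the graded subspace of $\CH(K\times A)$ spanned by the homogeneous classes $\alpha$ for which
\[\h(K)\to\h(K\times A)(*),\qquad x\mapsto\pr_K^*x\cdot\alpha\]
is distinguished. It is a subalgebra, because the product on $\h(A)$ is distinguished.

Every divisor on $Y$ is distinguished, since $\CH^1(Y)$ injects into cohomology. The morphisms $j^*$ and $\pr_K^*$ are distinguished too. So Proposition \ref{prop:hecke}$(iii)$ shows that $R$ contains $(\exp(\lambda)\psi^*\ch(\cE))^\ell$. Taking the $\ell$-th root by the binomial series, we find that it contains $\exp(\lambda)\psi^*\ch(\cE)$. Put
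\[\kappa=\ch(\cE)\exp(-c_1(\cE)/k).\]
Then $\psi^*\kappa$ is a polynomial in the components of $\exp(\lambda)\psi^*\ch(\cE)$, and $\psi^*$ is a distinguished automorphism. Hence $\kappa\in R$.

The unit of $\h(K)$ is distinguished, so $\kappa$ and its products are distinguished cycles. Up to a constant, $\ch(T_K)$ equals $-\pr_{K*}(\kappa^\vee\kappa)$. Indeed, $T_M$ is the relative $\Ext^1$ of the universal family, while the relative $\Hom$, the relative $\Ext^2$ and the normal bundle of $K$ in $M$ are trivial. Thus the Chern classes of $K$ are distinguished.

\subsection*{Step 3: products with an invariant factor}
The K\"unneth components of $\kappa$ generate $H^*(K)^\Gamma$. To see this, note that by Theorem \ref{thm:Markman} they generate it together with $H^2(K)$. They span $H^2(K)$ by Theorem \ref{thm:Y}$(ii)$, because the map there is unchanged by twisting $\cE$ with a class from $K$.

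Consider products of components of $\kappa$, pulled back to $K\times A^s$ by the various projections. They are $\Gamma$-invariant, and finitely many of them define a morphism $\beta\colon W\to\h^\Gamma$ which is surjective on cohomology. Here $W$ is a sum of twists of motives $\h(A^s)$. By Step 2, both $\beta$ and the composite
\[W\otimes\h(K)\xrightarrow{\beta\otimes\id}\h(K)\otimes\h(K)\longrightarrow\h(K)\]
are distinguished. Since $\cL$ is semisimple, $\beta$ has a distinguished section. Therefore the product $\h^\Gamma\otimes\h(K)\to\h(K)$ is distinguished.

\subsection*{Step 4: the small diagonal}
As Poincar\'e duality is distinguished, it remains to show that the symmetric trilinear form
\[\h(K)^{\otimes3}(2n)\to\one,\qquad x\otimes y\otimes z\mapsto\textstyle\int xyz\]
is distinguished. By Step 3, this holds on each summand having at least one factor $\h^\Gamma$. The remaining summand is $(\h^{\rm var})^{\otimes3}(2n)$. By Lemma \ref{lem:var}, its Hodge types satisfy $p,q\geq2N-2n=2$. So the form vanishes on it, by Lemma \ref{lem:eff}$(ii)$. This proves Theorem \ref{thm:main}, subject to Proposition \ref{prop:hecke}.\qed

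\begin{rmk}\label{rmk:odd}
Steps 1--3 are valid for odd $n$ as well. What is missing in that case is that the product $\h^{\rm var}\otimes\h^{\rm var}\to\h^{\rm var}$ is distinguished. It no longer vanishes for reasons of Hodge type.
\end{rmk}

\section{The proof of Proposition \ref{prop:hecke}}\label{sect:hecke}

We use elementary modifications at $\ell$ points, as in Baranovsky's work \cite{Ba}, and correct them by Lemma \ref{lem:g} so as to stay in one Albanese fibre. The proof of $(ii)$ follows the support argument of de Cataldo and Migliorini \cite{dCM}.

For $x=(x_1,\dots,x_\ell)\in A^\ell$, write $\Sigma x=x_1+\dots+x_\ell$. Let $\cE'$ be the bundle on $B\times A$ whose restriction over $(E,x)$ is $E^{\Sigma x}$. Explicitly, it is the pull-back of $\cE$ by $(E,x,z)\mapsto(E,z+k_0\Sigma x)$, tensored with the pull-back of the Poincar\'e bundle by $(E,x,z)\mapsto(\phi_H(-m_0\Sigma x),z)$.

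\begin{lemma}\label{lem:mu}
We have $\mu_{\cE'}=\mu_K+\nu'$, where $\nu'\colon\ft\to\h^2(A^\ell)$ is an $\fS_\ell$-invariant morphism in $\cL$.
\end{lemma}
\begin{proof}
Write $\ch_2(\cE)=\gamma_0+\dots+\gamma_4$ according to the decomposition $\h(A)=\bigoplus\h^i(A)$. The class $\gamma_4$ is a multiple of $K\times\{0\}$. Since $\h^3(A)\simeq\h^1(A)(-1)$ and $K$ is regular, $\gamma_3$ is pulled back from $A$. It is the Albanese image of $\ch_2(E)$ for $E\in K$, so it vanishes by our choice of fibre. Also $c_1(\cE)=\lambda_0+mH$, for a divisor $\lambda_0$ on $K$.

Only the part of $\ch_2(\cE')$ of degree two in the variable $z$ contributes to $\mu_{\cE'}$. The pull-backs of $\gamma_0$ and $\gamma_1$ have no such part, and neither does the product of $\lambda_0$ with the Poincar\'e class. The pull-back of $\gamma_2$ contributes $\gamma_2$ itself, which gives $\mu_K$. All the other terms are symmetrically distinguished cycles in the variables $\Sigma x$ and $z$.
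\end{proof}

Put $\nu=\nu'-\sum_i\pr_i^*$. Let $B^\circ\subset B$ be the open set where the $x_i$ are distinct. Let $\cE'_i$ be the bundle on $B$ obtained by restricting $\cE'$ to $z=x_i$, and let
\[\pi\colon Z^\circ\to B^\circ\]
be the fibre product of the $\ell$ projective bundles of rank one quotients of the $\cE_i'$. It parametrizes surjections $E^{\Sigma x}\to\bigoplus_i\C_{x_i}$. Take its closure in the relative Quot scheme of $\cE'$ over $B$, and let $Z$ be a resolution of this closure which is an isomorphism over $Z^\circ$. We still write $\pi\colon Z\to B$ for the projection.

By Lemma \ref{lem:g}, the kernel $F$ of such a surjection is slope stable and satisfies $\det F=H^{\otimes m}$ and $\alb c_2(F)=0$. Its Chern character is $(k,mH,-1)$. We obtain a morphism $i\colon Z\to Y$, and we define
\[Z_*=i_*\pi^*,\qquad Z^*=\pi_*i^* .\]
We have $\dim Z=2n+2\ell+\ell(k-1)=n'+(n+\ell)$, so these morphisms have the stated twists.

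The sheaf $F$ determines its double dual $E^{\Sigma x}$ and the cycle $\sum[x_i]$ of the quotient. Hence:
\begin{equation}\label{eq:det}
\text{the point $i(\zeta)$ determines $\pi(\zeta)$ up to the action of $\fS_\ell$.}
\end{equation}
Moreover, the fibres of $i$ through points of $Z^\circ$ are exactly the orbits of the free action of $\fS_\ell$ on $Z^\circ$.

\begin{proof}[Proof of $(i)$]
Over a dense open subset of $Z^\circ$, all the line bundles involved are trivial. There $\ch_2$ of the family of kernels equals $\ch_2(\cE')$ minus the sum of the graphs of the $x_i$. Lemmas \ref{lem:generic} and \ref{lem:mu} give
\begin{equation}\label{eq:mu}
i^*\mu_Y=\pi^*(\mu_K+\nu)\colon\ \ft\to\h(Z).
\end{equation}
Statement $(i)$ follows from the projection formula.
\end{proof}

\begin{lemma}\label{lem:normalbundle}
The form $\nu(\sigma)$ is symplectic. The restriction of $i$ to $Z^\circ$ is an immersion, with normal bundle isomorphic to $\Omega_{Z^\circ/B^\circ}$.
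\end{lemma}
\begin{proof}
Put $\sigma_Y=\mu_Y(\sigma)$ and $\sigma_B=\mu_K(\sigma)+\nu(\sigma)$. By (\ref{eq:mu}), $i^*\sigma_Y=\pi^*\sigma_B$. The map $i$ is generically finite, and its image has codimension $\ell(k-1)$. So at a general point $i^*\sigma_Y$ has rank at least $\dim Y-2\ell(k-1)=\dim B$. Hence the translation invariant form $\nu(\sigma)$ is nondegenerate, and so is $\sigma_B$.

The null space of $i^*\sigma_Y$ on $Z^\circ$ is therefore the relative tangent space $T_\pi$, and it contains the kernel of $di$. Write $G=E^{\Sigma x}$. On $T_\pi$, the map $di$ is the restriction of the boundary map $\Hom(F,G/F)\to\Ext^1(F,F)$. This is injective, because $\Hom(F,G)=\End(G)=\C$. So $i$ is an immersion on $Z^\circ$. The rank of $T_\pi$ equals the codimension, so $T_\pi$ is the full $\sigma_Y$-orthogonal of the tangent bundle of $Z^\circ$. Thus $\sigma_Y$ identifies the normal bundle with $T_\pi^\vee$.
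\end{proof}

\begin{proof}[Proof of $(ii)$ and $(iii)$]
Let $U=Y\setminus i(Z\setminus Z^\circ)$. By (\ref{eq:det}) we have $i^{-1}(U)=Z^\circ$. The induced map $Z^\circ/\fS_\ell\to U$ is proper, injective and unramified, so it is a closed embedding. Let $\delta\in\CH(Y)$ and $\gamma\in\CH(T\times B)$, with $T$ any smooth projective variety. The self-intersection formula gives
\begin{equation}\label{eq:self}
Z^*(\delta\cdot Z_*\gamma)=\pi_*\big(i^*\delta\cdot c_{\rm top}(\Omega_{Z^\circ/B^\circ})\big)\cdot\sum_{\rho\in\fS_\ell}\rho^*\gamma\qquad\text{on }T\times B^\circ .
\end{equation}

By (\ref{eq:det}), the correspondence $Z^*Z_*$ is represented by a cycle of dimension $\dim B$ supported on the graphs of the permutations $\rho$. It is thus a linear combination of these graphs. The coefficients can be computed over $B^\circ$, where the same self-intersection formula shows that each is the degree of $c_{\rm top}(\Omega)$ on $(\mathbf P^{k-1})^\ell$. This degree is $\pm k^\ell$, which proves $(ii)$.

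Let $\xi_1,\dots,\xi_\ell$ be the classes of the tautological quotient line bundles on $Z^\circ$. The pull-back of an ample divisor on $Y$ is $\fS_\ell$-invariant and has positive degree on the fibres. After rescaling, we get a rational divisor $D$ on $Y$ with
\[i^*D=\xi_1+\dots+\xi_\ell+\pi^*D'\]
for some $D'$ on $B^\circ$. On the bundle of rank one quotients of a vector bundle $\mathcal V$, the push-forward of $\exp(\xi)\,c_{\rm top}(T_\pi)$ is $\ch(\mathcal V)$. Hence
\[\pi_*\big(\exp(i^*D)\,c_{\rm top}(\Omega_{Z^\circ/B^\circ})\big)=\pm\exp(D')\prod_{i=1}^\ell\ch(\cE'_i).\]

The image of $j$ lies in $B^\circ$. Up to a twist by a line bundle, $j^*\cE_i'$ is the pull-back of $\cE$ by the composite of $\psi$ with a torsion translation. So the right hand side pulls back under $j$ to $\pm(\exp(\lambda)\psi^*\ch(\cE))^\ell$, for some rational divisor $\lambda$. Now apply (\ref{eq:self}) to classes $\gamma$ pulled back from $T\times K$, for which the sum over $\rho$ is $\ell!\,\gamma$. Since $T$ is arbitrary, this gives $(iii)$.
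\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{A remark on integral coefficients}\label{sect:integral}

On a K3 surface, a numerically trivial polynomial in divisors vanishes in the integral Chow ring \cite{BV}. This already fails for generalized Kummer fourfolds. In this section Chow groups have integer coefficients.

\begin{prop}
Let $C=\C/\Z[\sqrt{-1}]$ and $A=C\times C$. There are divisors $D_1,D_2,D_3$ on $K_2(A)$ whose product is a nonzero torsion element of $\CH^3(K_2(A))$ and vanishes in integral cohomology.
\end{prop}
\begin{proof}
Put $F_x=\{x\}\times C$ and $G=C\times\{0\}$. Let $\Delta$ be the diagonal and $\Delta'$ the graph of $\sqrt{-1}$. Let $\epsilon$ be the nonzero point of $C$ fixed by $\sqrt{-1}$, and set
\[L_1=\Delta-F_0-G,\qquad L_2=\Delta'-F_0-G,\qquad L_3=F_0 .\]
Then $L_1$ and $L_2$ are trivial on $F_0$, and $L_1L_2=[(\epsilon,\epsilon)]-[(0,0)]$. Let $D_i$ be the divisor on $K_2(A)$ induced by $L_i$, and put $z=D_1D_2D_3$.

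The $D_i$ are pairwise orthogonal for the Beauville--Bogomolov form. By the Fujiki relation, $z$ is orthogonal to $H^2$. So $z$ is torsion by \cite{Fu}, and its class in $H^6(K_2(A),\Z)$ vanishes because this group is torsion free \cite{KM}.

To see that $z\neq0$, apply the universal subscheme in $K_2(A)\times A$ as a correspondence. This subscheme is birational to the symmetric square $A^{(2)}$, which maps to $A$ by $q(x+y)=-x-y$. Let $L_i^{(2)}$ be the line bundle induced by $L_i$ on $A^{(2)}$. The image of $z$ in $\Pic(A)$ is
\[q_*\prod_{i=1}^3\big(L_i^{(2)}+q^*L_i\big).\]
For $i\neq i'$, the degree of $L_i^{(2)}L_{i'}^{(2)}$ on the fibres of $q$ is $2\deg(L_iL_{i'})=0$. So only $q_*(L_1^{(2)}L_2^{(2)}L_3^{(2)})$ remains. The divisor $L_3^{(2)}$ is the birational image of $F_0\times A$. Hence this term is the push-forward of $[F_0]\times L_1L_2$, which is $F_\epsilon-F_0\neq0$.
\end{proof}

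\end{document}
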